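\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Question*}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Failure of density for primitive-stable representations of free groups}
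\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $n\geq 3$, there are representations of the free group of rank $n$ in $\mathrm{PSL}(2,\C)$ which are Schottky on every proper free factor but are not limits of primitive-stable representations. Thus the analogue of the density theorem for Kleinian groups fails for Minsky's domain of discontinuity. The examples are the convex-cocompact closed surface groups which preserve no circle. The result follows from a gap theorem: near a Zariski-dense representation of a closed surface group, every representation of the free group either satisfies the surface relation exactly or is redundant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The automorphisms of a finitely generated group act by precomposition on its representations into a Lie group $G$. This induces an action of the outer automorphism group on the character variety. When $G$ is not compact, one expects two regimes: a domain where the action is properly discontinuous, and a region where it is chaotic. A basic problem is to find out where the first one ends.

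We consider the free group $\F_n$ of rank $n\geq 3$ and $G=\mathrm{PSL}(2,\C)$. The classical domain of discontinuity is then the set of Schottky representations, and its closure is completely understood. Limits of Schottky representations are discrete and faithful (Chuckrow \cite{Chu}, J\o rgensen \cite{Jor}). Conversely, every discrete and faithful representation is such a limit, by the density theorem (Namazi--Souto \cite{NS}, Ohshika \cite{Ohs}). The purpose of this paper is to show that the corresponding description is false for the larger domain discovered by Minsky.

We work in $\Hom(\F_n,G)\simeq G^n$. The sets defined below are invariant under conjugation, so the results pass to the character variety.

\subsection{Primitive-stable representations}
An element of $\F_n$ is \emph{primitive} if it belongs to a basis. Fix a Cayley tree of $\F_n$ and a point $o\in\HH^3$.

\begin{Definition}[Minsky \cite{Min}]
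A representation $\rho:\F_n\to G$ is \emph{primitive-stable} if the restrictions of the orbit map $w\mapsto\rho(w)o$ to the axes of the primitive elements are quasi-isometric embeddings, with uniform constants. We denote by $\PS$ the set of these representations.
\end{Definition}

Minsky showed that $\PS$ is open, that it is strictly larger than the set of Schottky representations, and that $\Out(\F_n)$ acts properly discontinuously on its image in the character variety. Its discrete and faithful points were determined by Jeon, Kim, Ohshika and Lecuire \cite{JKOL}. It also contains non-faithful representations with discrete image (Minsky--Moriah \cite{MM}) and holonomies of certain surfaces with one cone point (Nair \cite{Nai}).

A primitive-stable representation need not be discrete, but its restrictions to proper free factors are. In \cite[Section 5]{Min}, Minsky introduced the set $\PS'$ of representations which are Schottky on every proper free factor. Let $\mathcal D'$ be the set of representations which are discrete and faithful on every proper free factor. By \cite[Lemma 3.2]{Min},
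\[ \PS\subset\PS'\subset\mathcal D'. \]
The set $\mathcal D'$ is closed by the theorem of Chuckrow and J\o rgensen, so it contains $\overline{\PS}$. The analogue of the density theorem would be the reverse inclusion.

\begin{Question*}
Is every representation in $\mathcal D'$, or at least in $\PS'$, a limit of primitive-stable representations?
\end{Question*}

The density theorem gives a positive answer for the representations which are discrete and faithful on all of $\F_n$.

\subsection{Redundant representations}
The chaotic regime is described by a notion due to Lubotzky \cite{Lub}.

\begin{Definition}
A representation $\rho:\F_n\to G$ is \emph{redundant} if some proper free factor of $\F_n$ has dense image. We denote by $\mathcal R$ the set of these representations.
\end{Definition}

The set $\mathcal R$ is open and disjoint from $\mathcal D'$. Gelander and Minsky \cite{GM} proved that $\Aut(\F_n)$ acts minimally and ergodically on it. This leads to the problem, discussed in \cite{Min} and \cite{Lub}, of understanding what lies outside $\PS\cup\mathcal R$, and in particular whether it has measure zero.

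\subsection{Failure of density}
Let $\Sigma$ be a closed connected surface, orientable or not, with $\chi(\Sigma)=2-n$. We identify $\F_n$ with the fundamental group of the complement of a disc in $\Sigma$, and we denote by $b\in\F_n$ the boundary loop. The representations of $\pi_1(\Sigma)$ then form the subset
\[ Z=\{\rho\in\Hom(\F_n,G)\ :\ \rho(b)=1\}. \]

Zariski density always refers to $G$ as a \emph{real} algebraic group. A subgroup is Zariski-dense if and only if it is non-elementary (it has no finite orbit in $\HH^3\cup\C\mathrm P^1$) and preserves no round circle. Our main result is the following.

\begin{Theorem}\label{main}
Let $n\geq 3$ and let $\rho_0\in Z$ have Zariski-dense image. There is a neighborhood $U$ of $\rho_0$ in $\Hom(\F_n,G)$ such that every $\rho\in U\smallsetminus Z$ is redundant. More precisely, $\rho$ maps some free factor of rank two onto a dense subgroup of $G$.
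\end{Theorem}

This answers the question above in the negative, in every rank.

\begin{Corollary}\label{density}
For every $n\geq3$, the set $\PS'$ is not contained in $\overline{\PS}$. More precisely, let $\rho_0$ be a faithful, convex-cocompact and Zariski-dense representation of $\pi_1(\Sigma)$, for instance a quasi-Fuchsian representation which is not Fuchsian. Then $\rho_0$ has a neighborhood $U$ in $\Hom(\F_n,G)$ such that
\[ U\cap\PS=\emptyset,\qquad U\cap\PS'=U\cap\mathcal D'=U\cap Z,\qquad U\cap\mathcal R=U\smallsetminus Z, \]
and $U\cap Z$ is a complex submanifold of codimension three.
\end{Corollary}

The theorem can also be read as a J\o rgensen inequality in which discreteness is replaced by non-redundancy. Fix a Riemannian distance $d$ on $G$.

\begin{Corollary}\label{gap}
Let $n\geq 3$.
\begin{enumerate}
\item For every compact set $K\subset\Hom(\F_n,G)$ of Zariski-dense representations, there is $\varepsilon>0$ such that every non-redundant $\rho\in K$ satisfies $\rho(b)=1$ or $d(\rho(b),1)\geq\varepsilon$.
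\item If $\rho\in\overline{\PS}$ and $\rho(b)=1$, then $\rho(\F_n)$ preserves a round circle.
\end{enumerate}
\end{Corollary}

\begin{Remark}
Zariski density is needed in Theorem \ref{main}. A Fuchsian representation of $\pi_1(\Sigma)$ is a limit of representations $\F_n\to\mathrm{PGL}(2,\R)$ which do not kill $b$, and these are never redundant in $G$. We make no claim on whether Fuchsian representations belong to $\overline{\PS}$.
\end{Remark}

\begin{Remark}
We do not decide whether $\PS\cup\mathcal R$ has full measure. Theorem \ref{main} proves this only on an open neighborhood of the Zariski-dense part of $Z$, where it also shows that the exceptional set is contained in $Z$. We have not seen the density question above stated in print in this form, and we know of no earlier answer to it.
\end{Remark}

\subsection{Strategy of the proof and outline of the paper}
Pushing the removed disc along a loop of $\Sigma$ gives an automorphism of $\F_n$ which fixes every point of $Z$ and conjugates $\rho(b)$ by the holonomy of the loop. These automorphisms are constructed in Section \ref{structure}. They can be used to amplify a small non-trivial value of $\rho(b)$.

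Section \ref{entire} shows that an entire curve of representations, unless it is trivial, has to meet the redundant set. In Section \ref{curve} we iterate one pushing automorphism. Its unstable manifold at $\rho_0$ is an entire curve $W:\C\to\Hom(\F_n,G)$, and we compute the point of $W$ near which a given orbit leaves the vicinity of $\rho_0$.

The proof is completed in Section \ref{conclusion}, by contradiction. Suppose that non-redundant representations outside $Z$ accumulate on $\rho_0$. By applying a second pushing automorphism before iterating the first, we change the exit point. Zariski density makes these exit points dense in $W$. The whole curve is then non-redundant, which is impossible. The density statement used here is proved in Appendix \ref{coefficients}, which can be read on its own.

Several ingredients are classical. The pushing maps go back to Birman \cite{Bir}, and the parametrization of the unstable curve to Poincar\'e \cite{Poi}. Such curves were used on character varieties by Cantat \cite{Can}. Producing indiscrete groups from a non-constant trace is an argument of Sullivan \cite{Sul}. The way we amplify a small transverse displacement is a simple instance of the exponential drift of Benoist and Quint \cite{BQ}.

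\section{Structure of the free group of a one-holed surface}\label{structure}

Let $D\subset\Sigma$ be the removed closed disc, and take the basepoint on $\partial D$. Write $\Gamma=\pi_1(\Sigma)$ and let $\pi:\F_n\to\Gamma$ be the natural map, whose kernel is normally generated by $b$. Let $\Gamma^+\subset\Gamma$ be the subgroup of orientation-preserving loops, which has index at most two. If $\rho\in Z$, we also write $\rho$ for the induced representation of $\Gamma$. We set $\g=\mathfrak{sl}(2,\C)$.

We will use the following standard facts on subgroups of $G$ (see \cite{Bea}, \cite{Gre}).
\begin{itemize}
\item A non-elementary subgroup contains loxodromic elements, and its adjoint action on $\g$ is irreducible over $\C$.
\item Being non-elementary and being Zariski-dense both pass to subgroups of finite index.
\item A Zariski-dense subgroup is either discrete or dense.
\item If $f\in G$ preserves a round circle, then $\tr^2 f\in\R$.
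\end{itemize}
If $f$ is loxodromic with eigenvalues $\lambda^{\pm1}$, where $|\lambda|>1$, its \emph{multiplier} is $\lambda^2$. The eigenvalues of $\Ad f$ are $\lambda^2$, $1$ and $\lambda^{-2}$.

\subsection{Constructing the pushing automorphisms}

\begin{Lemma}\label{push}
For every $\gamma\in\Gamma^+$, there exist $\varphi_\gamma\in\Aut(\F_n)$ and $\tilde\gamma\in\pi^{-1}(\gamma)$ such that
\[ \pi\circ\varphi_\gamma=\pi\qquad\text{and}\qquad\varphi_\gamma(b)=\tilde\gamma\, b\,\tilde\gamma^{-1}. \]
\end{Lemma}

\begin{proof}
Move $D$ once along $\gamma$ by an ambient isotopy $(h_t)$ of $\Sigma$, with $h_0=\mathrm{id}$. Since $\gamma$ preserves the orientation, we can arrange that $h_1$ is the identity on $D$. Then $h_1$ induces an automorphism $P$ of $\F_n$ which fixes $b$. The track of the basepoint represents $\gamma$, so $\pi(P(w))=\gamma^{-1}\pi(w)\gamma$ for all $w\in\F_n$. Choose any $\tilde\gamma\in\pi^{-1}(\gamma)$ and set $\varphi_\gamma(w)=\tilde\gamma P(w)\tilde\gamma^{-1}$.
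\end{proof}

Fix such a choice for each $\gamma$, and set $\Phi_\gamma(\rho)=\rho\circ\varphi_\gamma$. This is a biholomorphism of $\Hom(\F_n,G)$ which fixes $Z$ pointwise. Near $Z$ we have the holomorphic map
\[ v(\rho)=\log\rho(b)\in\g, \]
whose zero set is $Z$. By Lemma \ref{push}, near any point of $Z$,
\begin{equation}\label{equivariance}
v(\Phi_\gamma(\rho))=\Ad\rho(\tilde\gamma)\,v(\rho).
\end{equation}

\subsection{Lemmas on representations of the closed surface}

The first lemma is well known (see Goldman \cite{Gol} for the orientable case).

\begin{Lemma}\label{submersion}
If $\rho_0\in Z$ is non-elementary, then $v$ is a submersion at $\rho_0$.
\end{Lemma}

\begin{proof}
Differentiating \eqref{equivariance} at $\rho_0$ gives $dv\circ d\Phi_\gamma=\Ad\rho_0(\gamma)\circ dv$. So the image of $dv$ is a complex subspace of $\g$ invariant under $\rho_0(\Gamma^+)$. By irreducibility, it is enough to check that $dv\neq0$.

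In a standard basis, $b$ is a product of commutators of generators or a product of squares of generators. We multiply the image of one generator on the left by $\exp(t\xi)$ and take the right-invariant derivative at $t=0$ of the factor of $\rho(b)$ which contains it. The derivative of $v$ is the image of this vector under an invertible linear map.

For a commutator $[x,y]=xyx^{-1}y^{-1}$, varying $x$ gives $\xi-\Ad(xyx^{-1})\xi$, and varying $y$ gives $\Ad(x)\xi-\Ad([x,y])\xi$. Both vanish for all $\xi$ only if $x=y=1$, and this cannot happen for every factor. For a square $x^2$ we get $\xi+\Ad(x)\xi$, which is non-zero when $\xi\neq0$ is fixed by $\Ad(x)$.
\end{proof}

\begin{Lemma}\label{schottky}
Every faithful convex-cocompact representation of $\Gamma$ belongs to $\PS'$.
\end{Lemma}

\begin{proof}
The element $b$ is not conjugate into a proper free factor. Otherwise $\Gamma$ would be free or a non-trivial free product, whereas it is one-ended.

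Let $A$ be a proper free factor. Extend a basis of $A$ to a basis of $\F_n$. In this basis, the cyclically reduced form of $b$ involves a generator which is not in $A$. By the Freiheitssatz of Magnus \cite[Chapter IV]{LS}, $\pi$ is injective on $A$.

Finitely generated subgroups of $\Gamma$ are undistorted. So the restriction of the representation to the free group $A$ is faithful and convex-cocompact, hence Schottky \cite{Mas}.
\end{proof}

\begin{Lemma}\label{existence}
For every $n\geq 3$, the group $\Gamma$ has faithful convex-cocompact representations with Zariski-dense image.
\end{Lemma}

\begin{proof}
A hyperbolic metric on $\Sigma$ gives a faithful convex-cocompact representation $\rho_1$ with values in $\mathrm{PGL}(2,\R)\subset G$. Nearby points of $Z$ are also faithful and convex-cocompact. By Lemma \ref{submersion}, they form a complex manifold of dimension $3n-3>3$, so they are not all conjugate to $\rho_1$. Hence some holomorphic function $\rho\mapsto\tr^2\rho(w)$ is non-constant near $\rho_1$ in $Z$. At a point where it is not real, the image preserves no circle.
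\end{proof}

\section{A source of redundancy: entire curves}\label{entire}

Let $\mathcal N\subset\Hom(\F_n,G)$ be the set of representations for which no free factor of rank two has dense image. It is invariant under $\Aut(\F_n)$. It is closed, because generating a dense subgroup of $G$ is an open condition \cite[Lemma 2.1]{Min}.

We recall J\o rgensen's inequality \cite{Jor}: if $f,g\in G$ generate a non-elementary discrete group, then
\begin{equation}\label{jorgensen}
|\tr^2f-4|+|\tr[f,g]-2|\geq1.
\end{equation}

\begin{Proposition}\label{liouville}
Let $n\geq3$ and let $W:\C\to\Hom(\F_n,G)$ be holomorphic, with $W(0)$ non-elementary. If $W(\C)\subset\mathcal N$, then every $W(s)$ is conjugate to $W(0)$.
\end{Proposition}

\begin{proof}
Lift $W$ to a holomorphic family of representations in $\mathrm{SL}(2,\C)$, and write $w_s$ for the image of $w\in\F_n$ at the parameter $s$. Suppose that some $W(s)$ is not conjugate to $W(0)$. We will find a parameter whose image is not in $\mathcal N$.

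\medskip
\noindent\textbf{Step 1: A primitive element with non-constant trace.}
An irreducible representation is determined up to conjugacy by its character, and the character is determined by the traces of the products of distinct basis elements \cite[Propositions 1.4.1 and 1.5.2]{CS}. These products are primitive. So there is a primitive element $p$ such that the entire function $\tau(s)=\tr p_s$ is not constant.

\medskip
\noindent\textbf{Step 2: Choice of a second generator.}
Being non-elementary is an open condition and $\tau$ is an open map. We can therefore choose $s_1$ near $0$ such that $W(s_1)$ is non-elementary and $\tau(s_1)^2\notin\R$. Conjugate so that $p_{s_1}$ is diagonal. Say that a matrix is \emph{special} if it is upper triangular, lower triangular or antidiagonal. We claim that there is $q\in\F_n$ such that $\{p,q\}$ is part of a basis and $q_{s_1}$ is not special.

Take a basis $(p,q^{(2)},\dots,q^{(n)})$. We may assume that all the $q^{(i)}_{s_1}$ are special. They do not all preserve $\{0,\infty\}$, so one of them, say for the index $i$, is triangular and not diagonal. By symmetry, suppose that it is upper triangular. They do not all fix $\infty$, so for some $j\neq i$ the matrix $q^{(j)}_{s_1}$ is either antidiagonal, or lower triangular and not diagonal. The product $q^{(i)}_{s_1}q^{(j)}_{s_1}$ then has one of the forms
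\[
\begin{pmatrix}\alpha&\beta\\0&\delta\end{pmatrix}
\begin{pmatrix}0&\beta'\\\gamma'&0\end{pmatrix}
=\begin{pmatrix}\beta\gamma'&\alpha\beta'\\\delta\gamma'&0\end{pmatrix},
\qquad
\begin{pmatrix}\alpha&\beta\\0&\delta\end{pmatrix}
\begin{pmatrix}\alpha'&0\\\gamma'&\delta'\end{pmatrix}
=\begin{pmatrix}*&\beta\delta'\\\delta\gamma'&\delta\delta'\end{pmatrix},
\]
where all the Greek letters are non-zero. It is not special, and $q=q^{(i)}q^{(j)}$ proves the claim.

Let $\Omega$ be the set of parameters $s$ such that
\[ \tau(s)^2\notin\R,\qquad \tr[p_s,q_s]\neq2,\qquad (\tr q_s,\ \tr p_sq_s)\neq(0,0). \]
Given the first condition, the other two say that $q_s$ is not special in a basis which diagonalizes $p_s$. So $s_1\in\Omega$. Since all these traces are entire functions, $\Omega$ is open and dense in $\C$.

Let $s\in\Omega$ and $k\geq1$. A finite orbit of $\langle p_s^k,q_s\rangle$ would be contained in the pair of fixed points of the loxodromic element $p_s$. This is impossible, as $q_s$ neither fixes one of these points nor swaps them. So this group is non-elementary. Moreover $p_s$ preserves no circle, so $\langle p_s,q_s\rangle$ is Zariski-dense.

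\medskip
\noindent\textbf{Step 3: An indiscrete parameter.}
By Picard's theorem, there is $s_2$ such that $\tau(s_2)=2\cos\theta$ with $\theta$ real and not a rational multiple of $\pi$. Then some power $p_{s_2}^k$, with $k\geq1$, is so close to the identity that
\[ |\tr^2p_s^k-4|+|\tr[p_s^k,q_s]-2|<1 \]
at $s=s_2$. This inequality persists near $s_2$, hence holds at some $s\in\Omega$. By \eqref{jorgensen}, the group $\langle p_s,q_s\rangle$ is not discrete. It is Zariski-dense, so it is dense in $G$. Thus $W(s)\notin\mathcal N$.
\end{proof}

\section{From a small boundary holonomy to an entire curve}\label{curve}

In this section $\rho_0\in Z$ is non-elementary. Fix $\gamma_0\in\Gamma^+$ such that $\rho_0(\gamma_0)$ is loxodromic, and write $\Phi=\Phi_{\gamma_0}$.

\subsection{Local form of the pushing map}
By Lemma \ref{submersion}, there is a holomorphic chart
\[ z=(u,v)\in\C^{3n-3}\times\g \]
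centered at $\rho_0$, whose second coordinate is $v=\log\rho(b)$. We identify representations near $\rho_0$ with their coordinates.

Let $A(\rho)=\Ad\rho(\tilde\gamma_0)$, and let $\mu(\rho)$ be the multiplier of $\rho(\tilde\gamma_0)$. Write $A_0=A(\rho_0)$ and $\mu=\mu(\rho_0)$. After shrinking the chart, $\mu(\rho)$ and the eigenprojections of $A(\rho)$ are holomorphic in $\rho$, and there are constants $\kappa>1$ and $C_0\geq 1$ such that
\begin{equation}\label{powers}
|\mu(\rho)|\geq\kappa\qquad\text{and}\qquad\|A(\rho)^i\|\leq C_0|\mu(\rho)|^i\quad\text{for all } i\geq0.
\end{equation}
Let $e\in\g$ be an eigenvector of $A_0$ for $\mu$. Let $\ell$ be the linear form on $\g$ with $\ell(e)=1$ which vanishes on the other two eigenlines.

The map $\Phi$ fixes $\{v=0\}$ pointwise and satisfies \eqref{equivariance}. So there is a linear map $B:\g\to\C^{3n-3}$ such that
\begin{equation}\label{local}
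\Phi(u,v)=\bigl(u+Bv+O(|z|\,|v|),\ A(z)v\bigr).
\end{equation}
The derivative of $\Phi$ at $0$ is $L(u,v)=(u+Bv,A_0v)$. It has the simple eigenvalue $\mu$, with eigenvector
\[ E=\Bigl(\frac{Be}{\mu-1},\ e\Bigr), \]
and its other eigenvalues are $1$ and $\mu^{-1}$. We choose the norm on the chart so that $\|L\|=|\mu|$ and $|E|=1$. Then, for some constant $C$ and all $z,z'$ near $0$,
\begin{equation}\label{lipschitz}
|\Phi(z)-\Phi(z')|\leq|\mu|\bigl(1+C\max(|z|,|z'|)\bigr)\,|z-z'|.
\end{equation}

\subsection{The unstable curve}
The next lemma is the classical construction of \cite{Poi}. We give the proof because we need its second part.

\begin{Lemma}\label{unstable}
There is a holomorphic map $W:\C\to\Hom(\F_n,G)$ such that:
\begin{enumerate}
\item $W(s)=sE+O(|s|^2)$ near $0$, and $\Phi(W(s))=W(\mu s)$ for all $s\in\C$;
\item if $(y_m)_{m\geq0}$ satisfies $\Phi(y_{m+1})=y_m$, lies in the chart for large $m$, and $\mu^my_m\to sE$, then $y_0=W(s)$.
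\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $r>0$ so small that the ball of radius $2r$ lies in the domain of \eqref{lipschitz} and
\[ \prod_{l\geq1}\bigl(1+2Cr|\mu|^{-l}\bigr)\leq2. \]
Let $|s|\leq r$. By \eqref{lipschitz} with $z'=0$ and induction on $i$,
\[ |\Phi^i(\mu^{-k}sE)|\leq2|s|\,|\mu|^{i-k}\qquad\text{for } 0\leq i\leq k. \]
Set $W_k(s)=\Phi^k(\mu^{-k}sE)$. The points $\Phi(\mu^{-k-1}sE)$ and $\mu^{-k}sE$ differ by $O(|s|^2|\mu|^{-2k})$. Applying \eqref{lipschitz} $k$ times along their orbits gives
\[ |W_{k+1}(s)-W_k(s)|=O(|s|^2|\mu|^{-k}). \]
So $W_k$ converges uniformly to a holomorphic map $W$, and $W(s)=sE+O(|s|^2)$ because $W_0(s)=sE$. The identity $\Phi(W_k(s))=W_{k+1}(\mu s)$ gives $\Phi(W(s))=W(\mu s)$ for $|\mu s|\leq r$. As $\Phi$ is defined on all of $\Hom(\F_n,G)$, the formula $W(s)=\Phi^m(W(\mu^{-m}s))$ extends $W$ to $\C$. This proves (1).

For (2), set $\delta_m=|y_m-W(\mu^{-m}s)|$ for large $m$. By assumption, $\delta_m=o(|\mu|^{-m})$. By \eqref{lipschitz},
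\[ \delta_m\leq|\mu|\bigl(1+O(|\mu|^{-m})\bigr)\delta_{m+1}. \]
So for a fixed large $m_0$ we have $\delta_{m_0}=O(|\mu|^{m-m_0}\delta_m)$, which tends to $0$ as $m\to\infty$. Thus $y_{m_0}=W(\mu^{-m_0}s)$, and we conclude by applying $\Phi^{m_0}$.
\end{proof}

\subsection{Exit points of nearby orbits}
In the next proposition the multiplier is evaluated at $\rho_j$ and not at $\rho_0$. This is what allows the sequence to approach $\rho_0$ arbitrarily slowly in the directions tangent to $Z$.

\begin{Proposition}\label{exit}
Let $\rho_j\to\rho_0$ and $k_j\to\infty$. Suppose that $\mu(\rho_j)^{k_j}v(\rho_j)$ converges to $\eta\in\g$. Then
\[ \Phi^{k_j}(\rho_j)\longrightarrow W(\ell(\eta)). \]
\end{Proposition}

\begin{proof}
Replacing $k_j$ by $k_j-m_0$ replaces $\eta$ by $\mu^{-m_0}\eta$. By Lemma \ref{unstable}(1), we may therefore assume that $|\eta|$ is as small as we wish.

\medskip
\noindent\textbf{Step 1: Estimates along one orbit.}
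Fix a large $j$ and write
\[ k=k_j,\qquad \nu=\mu(\rho_j),\qquad A=A(\rho_j),\qquad z_i=(u_i,v_i)=\Phi^i(\rho_j),\qquad t=|\nu|^k|v_0|. \]
Note that $t$ is close to $|\eta|$. The constants $C_1,C_2,\dots$ below depend only on the chart. We claim that, if $t$ is small enough, then for $0\leq i\leq k$ the point $z_i$ lies in the chart and
\begin{equation}\label{estimates}
\begin{gathered}
|v_i|\leq2C_0\,t\,|\nu|^{i-k},\qquad |z_i-z_0|\leq C_1t\,|\nu|^{i-k},\\
|v_i-A^iv_0|\leq C_3\,t^2|\nu|^{2(i-k)}.
\end{gathered}
\end{equation}

Suppose that the first inequality holds for all indices $l\leq i$, where $i<k$. By \eqref{local}, $|z_{l+1}-z_l|=O(|v_l|)$. Summing a geometric series of ratio $|\nu|\geq\kappa$ gives the second inequality for all indices $l\leq i+1$. In particular these points stay in the chart when $t$ is small and $j$ is large.

Again by \eqref{local}, for $l\leq i$ we have $v_{l+1}=Av_l+r_l$, where
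\[ r_l=(A(z_l)-A(z_0))v_l,\qquad\text{so that}\qquad |r_l|\leq C_2t^2|\nu|^{2(l-k)}. \]
Hence, by \eqref{powers},
\[ |v_{i+1}-A^{i+1}v_0|\leq\sum_{l=0}^iC_0|\nu|^{i-l}\,C_2t^2|\nu|^{2(l-k)}\leq C_3t^2|\nu|^{2(i+1-k)}. \]
This is the third inequality for the index $i+1$. Since $|A^{i+1}v_0|\leq C_0t|\nu|^{i+1-k}$, it implies the first one as soon as $C_3t\leq C_0$. The claim follows by induction.

\medskip
\noindent\textbf{Step 2: Passing to the limit.}
By \eqref{estimates}, every subsequence has a further subsequence along which, for each $m\geq0$, the points $\Phi^{k_j-m}(\rho_j)$ converge to some $y_m=(u^m,v^m)$. It is enough to show that $y_0=W(s)$, where $s=\ell(\eta)$.

We have $\Phi(y_{m+1})=y_m$. Since $\rho_j\to\rho_0$, the second inequality of \eqref{estimates} gives $|y_m|=O(|\mu|^{-m})$.

The eigenprojection of $A(\rho_j)$ for $\mu(\rho_j)$ converges to $\xi\mapsto\ell(\xi)e$. The other two eigenvalues have modulus at most one, and $v(\rho_j)\to0$. Therefore
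\[ A(\rho_j)^{k_j-m}v(\rho_j)\longrightarrow\mu^{-m}s\,e, \]
and the third inequality of \eqref{estimates} yields
\[ v^m=\mu^{-m}s\,e+O(|\mu|^{-2m}). \]
By \eqref{local}, $u^m-u^{m+1}=Bv^{m+1}+O(|\mu|^{-2m})$. Summing from $m$ to infinity, we obtain
\[ u^m=\mu^{-m}s\,\frac{Be}{\mu-1}+O(|\mu|^{-2m}). \]
Thus $\mu^my_m\to sE$, and $y_0=W(s)$ by Lemma \ref{unstable}(2).
\end{proof}

\section{From the entire curve to redundancy}\label{conclusion}

\subsection{Proof of Theorem \ref{main}}
Let $\rho_0\in Z$ be Zariski-dense, and keep the notation of Section \ref{curve}. Suppose that the theorem fails. Then there is a sequence
\[ \rho_j\in\mathcal N\smallsetminus Z,\qquad\rho_j\to\rho_0. \]

Set $r_j=|v(\rho_j)|$, so that $r_j>0$ and $r_j\to0$. Let $k_j$ be the smallest integer such that $|\mu(\rho_j)|^{k_j}r_j\geq1$. Then $k_j\to\infty$ and $k_j=O(\log(1/r_j))$. After extraction,
\[ \mu(\rho_j)^{k_j}v(\rho_j)\longrightarrow\eta\neq0. \]

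Consider the set
\[ S=\{s\in\C\ :\ W(s)\in\mathcal N\}. \]
It is closed. It is invariant under multiplication by $\mu^{\pm1}$, by Lemma \ref{unstable}(1) and the invariance of $\mathcal N$.

\begin{Lemma}\label{many}
For every $\gamma\in\Gamma^+$, we have $\ell(\Ad\rho_0(\gamma)\,\eta)\in S$.
\end{Lemma}

\begin{proof}
Let $\rho'_j=\Phi_\gamma(\rho_j)$. It belongs to $\mathcal N$ and converges to $\rho_0$. As $\Phi_\gamma$ is the identity on $\{v=0\}$, we have $|\rho'_j-\rho_j|=O(r_j)$. Hence $\mu(\rho'_j)/\mu(\rho_j)=1+O(r_j)$. Since $k_jr_j\to0$, the $k_j$-th power of this ratio tends to $1$. Together with \eqref{equivariance}, this gives
\[ \mu(\rho'_j)^{k_j}v(\rho'_j)=(1+o(1))\,\Ad\rho_j(\tilde\gamma)\bigl(\mu(\rho_j)^{k_j}v(\rho_j)\bigr)\longrightarrow\Ad\rho_0(\gamma)\,\eta. \]
By Proposition \ref{exit}, the points $\Phi^{k_j}(\rho'_j)$ converge to $W(\ell(\Ad\rho_0(\gamma)\eta))$. They lie in the closed set $\mathcal N$, hence so does their limit.
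\end{proof}

The group $\rho_0(\Gamma^+)$ is Zariski-dense. By Proposition \ref{dense}, the numbers $\mu^m\ell(\Ad\rho_0(\gamma)\eta)$, for $m\in\Z$ and $\gamma\in\Gamma^+$, are dense in $\C$. So $S=\C$, that is, $W(\C)\subset\mathcal N$.

By Proposition \ref{liouville}, every $W(s)$ is then conjugate to $W(0)=\rho_0$, and in particular kills $b$. But $v(W(s))=se+O(|s|^2)$ is non-zero for small $s\neq0$. This contradiction proves the theorem. \qed

\subsection{Proofs of the corollaries}
We first record a consequence of the theorem:
\begin{equation}\label{empty}
\text{the neighborhood $U$ of Theorem \ref{main}, taken open, does not meet $\PS$.}
\end{equation}
Indeed, $U\cap\PS$ is open and disjoint from $\mathcal R$, so it is contained in $Z$. But $Z$ is a proper analytic subset of $G^n$, and has empty interior.

\begin{proof}[Proof of Corollary \ref{density}]
Representations $\rho_0$ as in the statement exist by Lemma \ref{existence}. Take $U$ as in Theorem \ref{main}. Shrink it so that $U\cap Z$ consists of faithful convex-cocompact representations of $\Gamma$ and is a submanifold of codimension three (Lemma \ref{submersion}). Then $U\cap Z\subset\PS'\subset\mathcal D'$ by Lemma \ref{schottky}, and $U\smallsetminus Z\subset\mathcal R$. Since $\mathcal R$ and $\mathcal D'$ are disjoint, this identifies $U\cap\PS'$, $U\cap\mathcal D'$ and $U\cap\mathcal R$. Finally, $U\cap\PS=\emptyset$ by \eqref{empty}.
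\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
If (1) failed, a sequence of non-redundant representations in $K\smallsetminus Z$ would converge to a point of $K\cap Z$, contradicting Theorem \ref{main}.

For (2), the representation $\rho$ belongs to $\mathcal D'$. So it is discrete and faithful on a free factor of rank two, and is therefore non-elementary. If it preserved no circle it would be Zariski-dense, and \eqref{empty} would give $\rho\notin\overline{\PS}$.
\end{proof}

\appendix
\section{Matrix coefficients of a Zariski-dense subgroup}\label{coefficients}

In this appendix $\Lambda$ is a Zariski-dense subgroup of $G$, not necessarily discrete. The first lemma is a special case of a theorem of Guivarc'h and Raugi \cite{GR}. We include a direct proof.

\begin{Lemma}\label{multipliers}
The multipliers of the loxodromic elements of $\Lambda$ generate a dense subgroup of $\C^*$.
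\end{Lemma}

\begin{proof}
Otherwise, some non-trivial continuous unitary character $\chi$ of $\C^*$ is equal to $1$ on all the multipliers. Near $1$ it has the form $\chi(\zeta)=\exp(i\im(\beta\log\zeta))$, with $\beta\in\C^*$. We represent elements of $\Lambda$ by matrices of determinant one. After conjugation, $\Lambda$ contains $f=\mathrm{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$.

Let $h=(h_{ij})\in\Lambda$ with $h_{11}\neq0$. As $m\to+\infty$, we have $\tr(f^mh)=h_{11}\lambda^m(1+o(1))$. So $f^mh$ is loxodromic, with multiplier $h_{11}^2\lambda^{2m}(1+o(1))$. Letting $m\to\infty$, we get
\begin{equation}\label{entry}
\chi(h_{11}^2)=1.
\end{equation}

Now let $h,h'\in\Lambda$ with $h_{11}h'_{11}\neq0$. The upper left entry of $hf^mh'$ is
\[ h_{11}h'_{11}\lambda^m(1+x\lambda^{-2m}),\qquad\text{where}\quad x=\frac{h_{12}\,h'_{21}}{h_{11}\,h'_{11}}. \]
Applying \eqref{entry} to $h$, $h'$, $f$ and $hf^mh'$, we find $\chi((1+x\lambda^{-2m})^2)=1$ for large $m$. Hence $\im(\beta\log(1+x\lambda^{-2m}))=0$ for large $m$, and so
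\[ \im\bigl(\beta x\,(|\lambda|/\lambda)^{2m}\bigr)\longrightarrow0. \]
Along a subsequence, $(|\lambda|/\lambda)^{2m}$ tends to $1$. Therefore $\beta x\in\R$.

The orbit of $0$ under $\Lambda$ is infinite and $h^{-1}(0)=-h_{12}/h_{11}$, so we can fix $h$ with $h_{11}h_{12}\neq0$. Since $h'(\infty)=h'_{11}/h'_{21}$, we have shown that the whole orbit of $\infty$ lies in the circle
\[ \Bigl(\R\cdot\frac{\beta h_{12}}{h_{11}}\Bigr)\cup\{\infty\}. \]
This orbit is infinite, so $\Lambda$ preserves that circle. This contradicts Zariski density.
\end{proof}

\begin{Proposition}\label{dense}
Let $\eta\in\g$ be non-zero, let $\ell$ be a non-zero linear form on $\g$, and let $\mu\in\C$ with $|\mu|>1$. Then the set
\[ \{\mu^m\,\ell(\Ad(h)\eta)\ :\ m\in\Z,\ h\in\Lambda\} \]
is dense in $\C$.
\end{Proposition}

\begin{proof}
Consider the compact group $T=\C^*/\mu^{\Z}$. Let $X\subset T$ be the closure of the set of classes of the non-zero numbers $\ell(\Ad(h)\eta)$, for $h\in\Lambda$. We have to show that $X$ meets every non-empty open set $O\subset T$.

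By Lemma \ref{multipliers} and compactness, there are loxodromic elements $f_1,\dots,f_r\in\Lambda$, with multipliers $\mu_1,\dots,\mu_r$, such that the subgroup $M\subset T$ generated by the $\mu_i$ satisfies $M\cdot O=T$. Every coset of $M$ then meets $O$. So it is enough to find a coset of $M$ inside $X$.

As $k\to+\infty$, the operator $\mu_i^{-k}\Ad(f_i)^k$ converges to a projection of rank one, which we write $\xi\mapsto\ell_i(\xi)e_i$. By irreducibility, we can choose $h_0,\dots,h_r\in\Lambda$ such that
\[ c=\ell(\Ad(h_0)e_1)\ \ell_1(\Ad(h_1)e_2)\cdots\ell_r(\Ad(h_r)\eta)\neq0. \]
When all the integers $k_i$ tend to $+\infty$,
\[ \ell\bigl(\Ad(h_0f_1^{k_1}h_1\cdots f_r^{k_r}h_r)\,\eta\bigr)=(c+o(1))\,\mu_1^{k_1}\cdots\mu_r^{k_r}. \]
Since $T^r$ is a compact group, there is a sequence $N\to+\infty$ along which $\mu_i^N\to1$ in $T$ for every $i$. Given $m_1,\dots,m_r\in\Z$, take $k_i=m_i+N$. In the limit we find that $c\,\mu_1^{m_1}\cdots\mu_r^{m_r}$ belongs to $X$. Thus $cM\subset X$.
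\end{proof}

\end{document}
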